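\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{noitemsep}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{api}[algorithm]{API}

\newcommand{\amb}{\operatorname{amb}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\lb}{\texttt{[}}
\newcommand{\rb}{\texttt{]}}
\newcommand{\sep}{\texttt{\#}}

\title{Parallel parsing in matrix multiplication work\\ for all polynomially ambiguous grammars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every context-free grammar of polynomially bounded ambiguity can be parsed
deterministically in time $O(\log^2 n)$ by $O(n^{\omega+\varepsilon})$ processors of a CREW PRAM,
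where $\omega$ is the exponent of matrix multiplication and $\varepsilon>0$ is arbitrary.
For unambiguous grammars this lowers the $O(n^3)$ processor bound of Chytil, Crochemore, Monien and Rytter (1991),
with the same running time on the same machine.
For the whole class, the exponent is optimal under the clique hypothesis.
The algorithm never builds the graph of dependencies between parsing items.
Matrix products expose only its sparse parts,
and the bound on ambiguity guarantees that a constant number of such exposures
doubles the length of the factors parsed.
\end{abstract}

\section{Introduction}

Context-free languages have been known to be recognizable in polylogarithmic parallel time for over forty years~\cite{ruzzo}.
The known algorithms, however, do far more work than sequential ones.
Valiant's recognizer~\cite{valiant} takes $O(n^{\omega+\varepsilon})$ steps,
whereas the classical parallel recognizers~\cite{brent,rytter85} use $O(n^6)$ processors.
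For unambiguous grammars, Chytil, Crochemore, Monien and Rytter~\cite{ccmr}
brought the number down to $O(n^3)$, in time $O(\log^2 n)$.
To our knowledge, no subcubic bound has been obtained since for polylogarithmic time.

The difficulty lies in long branches of parse trees.
Following such a branch is a reachability problem in a graph
with quadratically many vertices and, possibly, cubically many edges.
Fast matrix multiplication processes all these edges without listing them,
but one product advances along a branch by a single step.
Pointer jumping covers a whole branch quickly, but it needs the edges to be listed.

We combine the two tools.
The result applies to every grammar in which the number of parse trees of a word is bounded by a polynomial in its length.
By a theorem of Wich~\cite{wich-gap}, a cycle-free grammar without this property is exponentially ambiguous.

\begin{theorem}\label{thm:main}
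Fix a polynomially ambiguous context-free grammar and $\varepsilon>0$.
Given a word of length $n$, a deterministic CREW PRAM with $O(n^{\omega+\varepsilon})$ processors
can decide in time $O(\log^2 n)$ whether the word belongs to the language.
If the grammar is in Chomsky normal form, the same resources suffice
to count the parse trees of every factor from every nonterminal,
and to construct a parse tree of the whole word when there is one.
\end{theorem}

The bound $\omega<2.372$ of~\cite{omega} gives $O(n^{2.372})$ processors,
and the recently announced $\omega\leqslant 9/4$~\cite{openai} gives $O(n^{9/4+\varepsilon})$.

In Section~\ref{sec:recognition} we split recognition into logarithmically many phases.
Each solves an acyclic system of linear equations, whose graph has only polynomially many paths.
Section~\ref{sec:systems} shows how to solve such systems,
first when the edges are listed, and then when they are accessible only through two abstract operations.
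The latter algorithm is the main new step.
It postpones the vertices with many unsolved successors,
and a vertex can be postponed repeatedly only if very many paths start from it.

The two operations are realized by matrix products in Section~\ref{sec:representations}.
Section~\ref{sec:complexity} adds up the costs,
and shows that a smaller exponent would speed up clique detection, even if attained by a sequential algorithm.
Parse trees are extracted in Section~\ref{sec:parsing}.

Under the clique hypothesis, this determines the exponent of work needed to parse polynomially ambiguous grammars in polylogarithmic time.
We do not settle the corresponding question for arbitrary grammars.
Nor do we match, unless $\omega=2$, the quadratic sequential bound for unambiguous ones~\cite{earley}.
Section~\ref{sec:related} discusses these limits and the origins of our tools.

\section{Recognition}
\label{sec:recognition}

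Our machine is a CREW PRAM with unit-cost arithmetic on integers of $O(\log n)$ bits.
The grammar is fixed, and all constants may depend on it and on $\varepsilon$.
The input is a word $a_1\cdots a_n$ with $n\geqslant2$.
Logarithms are binary unless a base is given.

\begin{definition}
The \textbf{ambiguity} $\amb(m)$ of a grammar is the largest number of parse trees of a word of length at most $m$.
The grammar is \textbf{polynomially ambiguous} if $\amb(m)=O(m^d)$ for some $d$.
\end{definition}

We may assume that the grammar is in Chomsky normal form,
and that each nonterminal occurs in some complete parse tree.
Indeed, the standard conversion preserves the nonempty words of the language and does not increase ambiguity.
Introducing nonterminals for terminals and splitting long rules are bijective on parse trees.
After empty rules and chain rules have been removed,
every new tree is the image of an old one under deleting the subtrees with empty yield and contracting the chains.
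Let $V$ denote the set of nonterminals, and $S$ the start symbol.

\begin{definition}
An \textbf{item} is a triple $(A,i,j)$ with $A\in V$ and $0\leqslant i<j\leqslant n$.
Its \textbf{length} is $j-i$.
Its \textbf{count} $t(A,i,j)$ is the number of parse trees with root $A$ and yield $a_{i+1}\cdots a_j$.
\end{definition}

The input belongs to the language exactly when $t(S,0,n)>0$.
Counts of items of length one are read off the grammar, and the others satisfy
\begin{equation}\label{eq:cyk}
  t(A,i,j)=\sum_{A\to BC}\ \sum_{i<k<j} t(B,i,k)\,t(C,k,j).
\end{equation}

We compute them in \textbf{phases}, for $L=1,2,4,\ldots$ as long as $L<n$.
During a phase, an item is \textbf{short} if its length is at most $L$,
and \textbf{long} if its length is greater than $L$ and at most $2L$.
The phase is given the counts of short items, and has to find those of long ones.
When $(A,i,j)$ is long, each term of~\eqref{eq:cyk} involves at most one long item.
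The equations are therefore linear in the unknown counts.

\begin{definition}
A \textbf{system} $(\Gamma,b)$ consists of a finite acyclic directed multigraph $\Gamma$
with positive integer edge weights $\wt(e)$,
and a nonnegative integer $b(v)$ for each vertex $v$.
Its \textbf{solution} is the unique vector $x$ such that
\[
  x(v)=b(v)+\sum_{e\colon v\to u}\wt(e)\,x(u)\qquad\text{for all }v.
\]
The weight of a path is the product of the weights of its edges.
The \textbf{load} $\lambda(v)$ is the total weight of all paths starting at $v$, including the empty one.
\end{definition}

Thus
\begin{equation}\label{eq:load}
  \lambda(v)=1+\sum_{e\colon v\to u}\wt(e)\,\lambda(u),
\end{equation}
and the solution satisfies $x(v)\leqslant\lambda(v)\max_u b(u)$.

\begin{definition}
The vertices of the \textbf{phase system} are the long items.
For a long item $v=(A,i,j)$, each rule $A\to BC$ and each $i<k<j$ contribute
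\begin{itemize}
\item an edge $v\to(B,i,k)$ of weight $t(C,k,j)$, if $(B,i,k)$ is long;
\item an edge $v\to(C,k,j)$ of weight $t(B,i,k)$, if $(C,k,j)$ is long;
\item a summand $t(B,i,k)\,t(C,k,j)$ to $b(v)$, if both items are short.
\end{itemize}
Edges of weight zero are omitted.
\end{definition}

By~\eqref{eq:cyk}, the solution of the phase system consists of the counts of long items.
Its graph includes the items of count zero, as we do not yet know which these are.
A path may therefore belong to no parse tree of any factor of the input.
It does, however, belong to a parse tree of another word, and this suffices to bound the loads.

\begin{lemma}\label{lem:load}
There is a constant $c$ such that all counts are at most $\amb(n+c)$,
and all loads in all phase systems are at most $|V|\,n^2\amb(n+c)$.
\end{lemma}
\begin{proof}
For each $A\in V$, fix a parse tree with root $A$ and some terminal yield $z_A$.
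Fix also a context for $A$, that is, a derivation tree of $x_A\,A\,y_A$ from $S$, with $x_A$ and $y_A$ terminal.
Put $c=\max_A|x_Ay_A|+\max_A|z_A|$.
Placing the trees counted by $t(A,i,j)$ in the context for $A$
gives distinct parse trees of a single word, which proves the first claim.

Now fix vertices $v=(A,i,j)$ and $u=(B,k,l)$.
The total weight of paths from $v$ to $u$ is the number of ways to choose such a path
and, for each of its edges, a parse tree of the short item which supplied the weight.
Each such choice assembles into a derivation tree of
$a_{i+1}\cdots a_k\,B\,a_{l+1}\cdots a_j$ from $A$.
Attach the fixed tree for $B$ below it, and the context for $A$ above it.
The result is a parse tree of the word
\[
  x_A\;a_{i+1}\cdots a_k\;z_B\;a_{l+1}\cdots a_j\;y_A,
\]
which depends only on $v$ and $u$, and has length at most $n+c$.

The choice can be recovered from this tree.
The node corresponding to $v$ has a fixed address, given by the context.
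The node corresponding to $u$ is the only nonterminal node whose leaves form the displayed occurrence of $z_B$,
because in Chomsky normal form distinct nonterminal nodes have distinct sets of leaves.
The branch between these two nodes gives the rules, the sides taken, and the trees of the short items.
The lengths of their yields give the split positions.

Hence the paths from $v$ to $u$ have total weight at most $\amb(n+c)$.
It remains to sum over the at most $|V|\,n^2$ vertices $u$.
\end{proof}

For a polynomially ambiguous grammar, we may thus fix a number $\Lambda=n^{O(1)}$ bounding all counts and loads.

\section{Solving systems}
\label{sec:systems}

This section makes no use of the grammar.
We consider systems in which all loads and all constants $b(v)$ are at most $\Lambda$.

\subsection{Listed edges}

Suppose first that each vertex has an array of $R$ \textbf{slots},
and that each of its outgoing edges occupies exactly one slot.
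The other slots are empty.
In this case we can apply tree contraction~\cite{miller-reif} to the unfoldings of all vertices at once,
as was done for graphs with unique paths in~\cite{ccmr}.

\begin{proposition}\label{prop:listed}
A system with $N$ vertices and $R$ slots per vertex can be solved
in time $O(\log(2R\Lambda))$ by $O(NR)$ processors.
\end{proposition}
\begin{proof}
We may assume that $R\geqslant2$ is a power of two.
Make each vertex the root of a complete binary tree of auxiliary vertices, with one leaf per slot.
The edges of this tree have weight $1$, the auxiliary vertices have constant $0$,
and the edge stored in a slot now leaves the corresponding leaf.
The solution at the original vertices does not change.
Each vertex $v$ now holds an equation
\[
  x(v)=c_v+\sum_{(\alpha,u)\in\ell_v}\alpha\,x(u),
\]
where $\ell_v$ is a list of at most two pairs.
Call $v$ \emph{thin} if $\ell_v$ has at most one pair.

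In one \emph{step}, every vertex $v$ examines each pair $(\alpha,u)$ on its list
and, if $u$ is thin, substitutes the right-hand side of the equation of $u$ for $x(u)$.
All vertices read the equations as they were before the step, and pairs are never merged.
The equations remain true, and no list grows.
Every coefficient is the weight of a path,
and every $c_v$ is at most $x(v)\leqslant\Lambda^2$.
A step thus takes constant time with one processor per vertex, and each processor writes only to its own equation.
When all lists are empty, the constants form the solution.

To count the steps, fix a vertex $v$ and unfold the current lists from $v$ into a tree, with $T$ nodes.
Initially $T\leqslant 2R\Lambda$:
a path from an original vertex consists of a path of the original graph followed by a path inside one binary tree,
and the unfolding of an auxiliary vertex is a subtree of that of an original one.

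A step changes the unfolding as follows.
The root survives.
Any other node is removed if and only if it is thin and its parent survives.
The child of a removed node, if any, takes its place.
So every thin node other than the root is either removed or is the only child of a removed node.
At least $(T+1)/2$ nodes are thin, because the leaves outnumber the nodes with two children.
Therefore at least $(T-1)/4$ nodes are removed, and $T-1$ drops to at most $3/4$ of its value.
After $O(\log(2R\Lambda))$ steps we have $T=1$, for every $v$.
\end{proof}

We write $\texttt{solve}(\Gamma,b)$ for this procedure.

\subsection{Implicit edges}

In a phase system a vertex may have $\Theta(n)$ outgoing edges,
so using \texttt{solve} directly would take cubically many processors.
Instead, let us fix an integer threshold $K\geqslant2$ and access the graph only through API~\ref{api}.

\begin{definition}
Let $U$ be a set of vertices.
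A vertex of $U$ is \textbf{crowded in $U$} if it has more than $K$ edges leading into $U$.
The \textbf{sparse part} of $U$ is the graph with vertex set $U$
which has all the edges leading from non-crowded vertices of $U$ into $U$, and no others.
\end{definition}

\begin{api}\label{api}
Operations required of an implicit graph.
\begin{itemize}
\item $\texttt{apply}(x)$: the vector $v\mapsto\sum_{e\colon v\to u}\wt(e)\,x(u)$.
\item $\texttt{expose}(U)$: the set of vertices crowded in $U$, and the sparse part of $U$ with its edges stored in slots.
\end{itemize}
\end{api}

Algorithm~\ref{alg:implicit} maintains the set $U$ of unsolved vertices.
In each \textbf{round}, it solves those from which no crowded vertex can be reached in the sparse part.
We denote by $\mathbf 1_Z$ the indicator vector of a set $Z$.

\begin{algorithm}\label{alg:implicit}
Solving a system $(\Gamma,b)$ given by API~\ref{api}.
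\begin{enumerate}
\item $U:=$ the set of all vertices; \ $x:=0$
\item while $U\neq\varnothing$:
\item \qquad $b':=(b+\texttt{apply}(x))$ restricted to $U$
\item \qquad $(Z,H):=\texttt{expose}(U)$
\item \qquad $y:=\texttt{solve}(H,\mathbf 1_Z)$; \ $z:=\texttt{solve}(H,b')$
\item \qquad for each $v\in U$ with $y(v)=0$, in parallel:
\item \qquad\qquad $x(v):=z(v)$; \ remove $v$ from $U$
\item return $x$
\end{enumerate}
\end{algorithm}

Let $x^*$ denote the solution of $(\Gamma,b)$.

\begin{lemma}\label{lem:correct}
Before and after each round, $x$ equals $x^*$ outside $U$, and is zero on $U$.
\end{lemma}
\begin{proof}
The claim holds initially.
If it holds before a round, then for every $v\in U$,
\begin{equation}\label{eq:residual}
  x^*(v)=b'(v)+\sum_{\substack{e\colon v\to u\\ u\in U}}\wt(e)\,x^*(u).
\end{equation}
As weights are positive, $D=\{v\in U: y(v)=0\}$ is the set of vertices with no path in $H$ to $Z$.
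In particular, no vertex of $D$ is crowded.
All its edges into $U$ are therefore present in $H$, and they all end in $D$.
By~\eqref{eq:residual}, the restrictions of $x^*$ and $z$ to $D$ satisfy the same acyclic equations, so they coincide.
\end{proof}

A path may contain many crowded vertices, so it is not obvious that few rounds suffice.
They do, because remaining unsolved for one more round multiplies a lower bound on the load by $K$.

\begin{lemma}\label{lem:rounds}
After $r$ rounds, every $v\in U$ has load $\lambda(v)\geqslant K^r$ in $\Gamma$.
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial.
Let $U_r$ be the set of unsolved vertices after $r$ rounds, and let $v\in U_{r+1}$.
There is a path, possibly empty, from $v$ to some vertex $u$ crowded in $U_r$.
This vertex has more than $K$ edges into $U_r$, each ending at a vertex of load at least $K^r$.
By~\eqref{eq:load}, we have $\lambda(v)\geqslant\lambda(u)\geqslant K^{r+1}$.
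\end{proof}

\begin{corollary}\label{cor:implicit}
Algorithm~\ref{alg:implicit} returns $x^*$ after at most $1+\log_K\Lambda$ rounds.
\end{corollary}

For a phase system, both calls to \texttt{solve} meet the assumptions of Proposition~\ref{prop:listed}.
The graph $H$ is a subgraph of $\Gamma$, so its loads are at most $\Lambda$,
and~\eqref{eq:residual} gives $b'(v)\leqslant t(v)\leqslant\Lambda$.

\section{Representations}
\label{sec:representations}

It remains to realize API~\ref{api} for phase systems.

\subsection{Products and witnesses}

Recall that for every $\eta>0$ there are an $m\geqslant2$ and a bilinear algorithm over $\mathbb Q$
which multiplies $m\times m$ matrices using $r\leqslant m^{\omega+\eta}$ multiplications.
The exponent is the same over all fields of characteristic zero~\cite[Chapter~15]{bcs}.
We need the following standard consequence.

\begin{lemma}\label{lem:mm}
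For every $\eta>0$, two integer matrices of order $n+1$ with entries bounded by $n^{O(1)}$
can be multiplied in time $O(\log n)$ by $O(n^{\omega+\eta})$ processors.
\end{lemma}
\begin{proof}
After clearing denominators, the bilinear algorithm has integer coefficients
and computes the product multiplied by a fixed positive integer $\Delta$.
Pad the matrices to order $m^h$, where $h=\lceil\log_m(n+1)\rceil$,
and apply the algorithm recursively, making all recursive calls in parallel.
Each of the $h$ levels, on the way down and on the way up,
forms at most $O(r^h)=O(n^{\omega+\eta})$ linear combinations of constantly many numbers.
All numbers have absolute value at most $2^{O(h)}n^{O(1)}=n^{O(1)}$.
At the end, divide by $\Delta^h$.
\end{proof}

Let $M$ and $M'$ be zero-one matrices with indices $0,\ldots,n$.
A \textbf{witness} for $(i,j)$ is an index $k$ with $M[i,k]=M'[k,j]=1$.
The entry $(MM')[i,j]$ is the number of witnesses.
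When it is small, further products reveal all of them.

\begin{lemma}\label{lem:witness}
Let $2\leqslant K\leqslant n$.
There is $Q=O(K\log^2n)$ such that $O(Q^2n^{\omega+\eta}+Q^4n^2)$ processors
can compute in time $O(\log n)$, for every $(i,j)$, an array of $Q^2$ slots with the following properties.
Its nonempty slots contain distinct witnesses for $(i,j)$.
If there are at most $K$ witnesses, all of them appear.
\end{lemma}
\begin{proof}
By Chebyshev's bound, we can choose $Q=O(K\log^2 n)$ so that more than $K\log n$ primes are at most $Q$.
Use one slot for each pair $(q,r)$ with $2\leqslant q\leqslant Q$ and $0\leqslant r<q$.
Let $D_{q,r}$ be the diagonal zero-one matrix selecting the indices $k\equiv r\pmod q$,
and let $E$ be the diagonal matrix with $E[k,k]=k$.
For all pairs in parallel, compute
\[
  M D_{q,r} M'\qquad\text{and}\qquad M D_{q,r} E M'.
\]
If the $(i,j)$ entry of the first product is $1$,
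then that of the second is the only witness congruent to $r$ modulo $q$, and we store it in the slot.
Otherwise the slot stays empty.
Next, compare all pairs of slots in each array, and clear those whose content occurs in an earlier slot.
This takes time $O(\log Q)$ with $Q^4$ processors per array.

Suppose that $(i,j)$ has at most $K$ witnesses, and let $k$ be one of them.
The product of $|k-k'|$ over the other witnesses $k'$ is a positive integer not exceeding $n^K$.
It has at most $K\log n$ distinct prime divisors, so some prime $q\leqslant Q$ does not divide it.
Then $k$ is the only witness in its class modulo $q$, and it has been stored.
\end{proof}

Removing repetitions is essential.
A repeated edge would change the solution, and could make the number of paths exponential.

\subsection{Phase systems}

For $B\in V$, let $T_B$ be the matrix with $T_B[i,k]=t(B,i,k)$ when $(B,i,k)$ is a short item, and with zeros elsewhere.
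Similarly, a vector $x$ indexed by long items is represented by matrices $X_B$,
with $X_B[i,k]=x(B,i,k)$ when $(B,i,k)$ is long, and with zeros elsewhere.

\begin{proposition}\label{prop:api}
For a phase system, the vector $b$ and each operation of API~\ref{api},
on vectors with entries bounded by $n^{O(1)}$,
can be computed within the bounds of Lemma~\ref{lem:witness}.
The sparse part is returned with $O(Q^2)$ slots per vertex.
\end{proposition}
\begin{proof}
By the definition of the phase system, for a long item $v=(A,i,j)$ we have
\begin{align*}
  b(v)&=\sum_{A\to BC}(T_BT_C)[i,j],\\
  \texttt{apply}(x)(v)&=\sum_{A\to BC}(X_BT_C+T_BX_C)[i,j].
\end{align*}
Both are obtained from a constant number of products.

For \texttt{expose}, let the matrices $U_B$ represent $\mathbf 1_U$,
and let $\widehat T_B$ be $T_B$ with its positive entries replaced by $1$.
The edges from $v$ into $U$ contributed by a rule $A\to BC$
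correspond bijectively to the witnesses for $(i,j)$ in the product $U_B\widehat T_C$,
together with those in the product $\widehat T_BU_C$.
Summing the $(i,j)$ entries of these products over all rules for $A$ tells whether $v$ is crowded.
If $v\in U$ is not crowded, each product has at most $K$ witnesses for $(i,j)$,
and Lemma~\ref{lem:witness} lists each of them once.
We concatenate these constantly many arrays.
The rule, the side and the witness determine the target of an edge,
and its weight is an entry of $T_B$ or $T_C$.
The arrays of crowded vertices are left empty.
\end{proof}

\section{Complexity}
\label{sec:complexity}

\subsection{Upper bound}

\begin{proposition}\label{prop:counts}
For a polynomially ambiguous grammar in Chomsky normal form and any $\varepsilon>0$,
the counts of all items can be computed in time $O(\log^2n)$ by $O(n^{\omega+\varepsilon})$ processors.
\end{proposition}
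\begin{proof}
Assume $\varepsilon<1$, and put $\eta=\varepsilon/6$ and $K=\lceil n^{\eta}\rceil$.
There are $\lceil\log n\rceil$ phases, each performed by Algorithm~\ref{alg:implicit}.
As $\Lambda=n^{O(1)}$ by Lemma~\ref{lem:load},
Corollary~\ref{cor:implicit} bounds the number of rounds in a phase by $O(1/\eta)$, a constant.

By Propositions~\ref{prop:listed} and~\ref{prop:api}, a round takes time $O(\log n)$.
So does the test for $U=\varnothing$.
Since $\omega\geqslant2$, the number of processors is
\[
  O\bigl(Q^2n^{\omega+\eta}+Q^4n^2\bigr)=O\bigl(n^{\omega+4\eta}\log^8n\bigr)=O(n^{\omega+\varepsilon}).\qedhere
\]
\end{proof}

\subsection{Optimality of the exponent}

For fixed $k$, a clique of size $3k$ in a graph with $N$ vertices
can be detected in time $O(N^{\omega k+\varepsilon})$~\cite{np}.
The \textbf{clique hypothesis} asserts that for no $k$ and no $\gamma>0$ can this be done in time $O(N^{(\omega-\gamma)k})$.
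Abboud, Backurs and Vassilevska Williams~\cite{abw} derived from it the optimality of Valiant's exponent.
We give a short variant of their reduction, in which the ambiguity is easy to bound.

\begin{proposition}\label{prop:clique}
There is a grammar with $\amb(m)=O(m^3)$ with the following property.
If its language can be recognized in sequential time $O(n^c)$, where $c\geqslant1$,
then for each fixed $k$, cliques of size $3k$ can be detected in time $O(N^{c(k+1)})$.
\end{proposition}
\begin{proof}
Over the alphabet $\{0,1,\lb,\rb,\sep\}$, take the rules
\begin{align*}
  S&\to R\;\lb\;O\;\rb\;R,\\
  O&\to 0\,O\,0\ \mid\ 0\,O\,1\ \mid\ 1\,O\,0\ \mid\ \sep\;I\;\sep\;I\;\sep,\\
  I&\to 0\,I\,0\ \mid\ 0\,I\,1\ \mid\ 1\,I\,0\ \mid\ \rb\;R\;\lb,\\
  R&\to \epsilon\ \mid\ a\,R\qquad\text{for every letter }a.
\end{align*}
A parse tree is determined by its yield and by the positions of the three letters $\sep$ produced by the last rule for $O$.
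Indeed, the other rules for $O$ and $I$ must produce exactly the maximal runs of bits adjacent to these three positions,
the letters determine which rules are used, and $R$ derives every word in one way.
Hence $\amb(m)\leqslant m^3$.

Consider a loopless undirected graph with vertices $1,\ldots,N$.
For a clique $C$ of size $k$, let $\chi(C)\in\{0,1\}^N$ be its indicator word.
Let $\nu(C)$ be the indicator word of the vertices which fail to be adjacent to at least one member of $C$.
In particular, it has ones at all members of $C$.
Two such cliques $C$ and $C'$ together form a clique of size $2k$ if and only if
$\chi(C)$ and $\nu(C')$ have no $1$ in a common position.

Let the input word be the concatenation, over all cliques $C$ of size $k$, of the blocks
\[
  \lb\;\nu(C)^{\mathrm{rev}}\;\sep\;\chi(C)\;\rb,
\]
where $\mathrm{rev}$ denotes reversal.
This word has length $O(N^{k+1})$, and can be written down in time $O(N^{k+1})$.
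Choose the letters $\sep$ in three blocks, belonging from left to right to $C_1$, $C_2$ and $C_3$.
The two occurrences of $I$ pair $\chi(C_1)$ with $\nu(C_2)$, and $\chi(C_2)$ with $\nu(C_3)$, position by position.
The rules for $O$ do the same for $\nu(C_1)$ and $\chi(C_3)$.
The only forbidden pair is $(1,1)$.
So the choice extends to a parse tree if and only if $C_1\cup C_2\cup C_3$ is a clique of size $3k$.
Every clique of size $3k$ arises in this way.
\end{proof}

If $c<\omega$, then $c(k+1)<\omega k$ for large $k$.
A PRAM can be simulated sequentially in time proportional to its work, that is, to its time multiplied by its number of processors.
We obtain the following.

\begin{corollary}
Under the clique hypothesis, there is a polynomially ambiguous grammar
whose language cannot be recognized with work $O(n^{\omega-\varepsilon})$ for any $\varepsilon>0$,
whatever the parallel time.
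\end{corollary}

\section{Parsing}
\label{sec:parsing}

Suppose that all counts are known and $t(S,0,n)>0$.
An \textbf{alternative} of an item $(A,i,j)$ is a rule $A\to BC$ together with a position $k$
for which the term $t(B,i,k)\,t(C,k,j)$ of~\eqref{eq:cyk} is positive.
We call this term its \textbf{value}, and the two items its \textbf{children}.
A parse tree will be output by marking its items, and recording an alternative for each marked item of length at least two.

Lemma~\ref{lem:witness} need not find any alternative of an item which has more than $K$ of them.
Call such items \textbf{wide}.
The counts allow us to choose a tree with few wide items on each branch.

\begin{proposition}\label{prop:tree}
Given the counts, a parse tree can be constructed in time $O(\log^2n)$ by $O(n^{\omega+\varepsilon})$ processors.
\end{proposition}
\begin{proof}
Keep $K=\lceil n^{\eta}\rceil$.
Apply Lemmas~\ref{lem:mm} and~\ref{lem:witness} to the zero-one matrices indicating all items of positive count.
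This identifies the wide items, and lists the alternatives of all others.
For each non-wide item $v$ which has an alternative, choose the first one listed,
and let $\mathrm{next}(v)$ be its longer child, taking the left one in case of a tie.
Leave $\mathrm{next}$ undefined elsewhere.
Compute the iterates $\mathrm{next}^{2^s}$ for $0\leqslant s\leqslant\lceil\log n\rceil$ by repeated doubling.

For a wide item we choose the first alternative of smallest value, but we look for it only when the item is reached.
These choices define a parse tree with root $(S,0,n)$.
In it, the count of a child never exceeds that of its parent,
and it is smaller by a factor of at least $K$ when the parent is wide.
Hence each branch contains at most $\log_K\Lambda=O(1)$ wide items.

We mark this tree in \emph{waves}.
Each wave starts from a set of \emph{heads}, which are roots of disjoint subtrees.
The first wave has the single head $(S,0,n)$.
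A wave proceeds as follows.
\begin{enumerate}
\item Mark the heads.
For $s=\lceil\log n\rceil,\ldots,0$, let each item $v$ marked in this wave mark $\mathrm{next}^{2^s}(v)$, if it is defined.
This marks the whole chain of iterates of $\mathrm{next}$ from each head.
The chains are disjoint paths, so no two processors write to the same cell in the same step.
\item For each item on a chain at which $\mathrm{next}$ is defined, make its other child a head of the next wave.
\item Each chain ends in an item of length one or in a wide item.
In the latter case, find the chosen alternative by examining all $O(n)$ rules and positions,
and make both children heads of the next wave.
The ends of the chains cover disjoint factors of the input, so their left endpoints differ.
It thus suffices to reserve $O(n)$ processors for each left endpoint.
\end{enumerate}
A wave takes time $O(\log n)$ with $O(n^2)$ processors.
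Along any branch, a new wave begins only at a child of a wide item, or at a child at most half as long as its parent.
There are therefore $\log n+O(1)$ waves.
\end{proof}

Together with the reduction to normal form in Section~\ref{sec:recognition},
Propositions~\ref{prop:counts} and~\ref{prop:tree} prove Theorem~\ref{thm:main}.
(As there, nonterminals which occur in no complete parse tree are discarded beforehand.)

\section{Related work}
\label{sec:related}

\paragraph*{Unambiguous grammars}

Rytter~\cite{rytter87} showed that unambiguous languages can be recognized in time $O(\log n)$ on a CREW PRAM,
using a large polynomial number of processors.
The closest predecessor of our algorithm is that of Chytil, Crochemore, Monien and Rytter~\cite{ccmr}.
The reduction to logarithmically many path problems on items,
the use of unambiguity to limit the number of paths,
and the contraction of the resulting graphs all go back to their work.
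Section~\ref{sec:recognition} and Proposition~\ref{prop:listed} are weighted versions of these ideas.
What we add is Algorithm~\ref{alg:implicit} with its analysis,
which removes the need for one processor per edge at no asymptotic cost in time.
Larmore and Rytter~\cite{larmore} reduce the work in another way, by allowing polynomial but sublinear parallel time.

\paragraph*{Polynomial ambiguity}

Wich~\cite{wich-char} characterized polynomially ambiguous languages as the images of unambiguous ones
under the erasure of letters which occur a bounded number of times in each word.
One may thus recognize them by trying all placements of the erased letters,
but this multiplies the work by a power of $n$ depending on the grammar.
In our algorithm the degree of ambiguity affects only constant factors.

\paragraph*{Matrix products}

The use of fast matrix multiplication in recognition is due to Valiant~\cite{valiant}.
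Recovering a unique witness from a product weighted by indices is a standard device~\cite{seidel,alon-naor},
and so is separating the elements of a small set by their residues modulo small primes.

\paragraph*{Remaining gaps}

For an arbitrary grammar, one can compute the transitive closure of each phase graph by repeated squaring.
This gives polylogarithmic time with work $O(n^{2\omega+\varepsilon})$.
Our method does not improve that bound, because both Proposition~\ref{prop:listed} and Corollary~\ref{cor:implicit}
lose their force when loads are exponential.

For unambiguous grammars, the question is whether nearly quadratic work is possible in polylogarithmic time.
Sequential parsers achieve quadratic work by following only the edges into items of positive count.
Our algorithm must also examine items whose counts are still unknown, and this is where it uses dense products.
Apart from those products, it needs only $O(n^{2+\varepsilon})$ processors.

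\end{document}
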